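# A short construction of isospectral potentials and conformally equivalent isospectral metrics on spheres, balls and Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Schueth showed that certain spheres, balls and compact simple Lie groups carry a metric $g$ and positive functions $\varphi_1,\varphi_2$ such that $\varphi_1g$ and $\varphi_2g$ are isospectral but not isometric, while $\varphi_1$ and $\varphi_2$ are noncongruent isospectral potentials for $g$. We give a short proof based on different examples. On spheres and balls, one explicit formula works in all dimensions under consideration, and the maximum of the scalar curvature distinguishes the two metrics. On Lie groups, the examples come from a single root and its Weyl reflection. The proof covers $S^n$ and $B^{n+1}$ for every $n\ge5$, and every compact simple Lie group of rank at least three.

## Introduction

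Consider the following two inverse problems on a compact Riemannian manifold $(M,g)$.

- Does the Laplace spectrum distinguish the metrics in the conformal class of $g$, up to isometry?
- Do the spectra of the operators $\hbar^2\Delta_g+\varphi$, for all $\hbar\neq0$, determine $\varphi$ up to an isometry of $g$?

C. Gordon and D. Schueth [GS] gave the first negative answers on simply connected closed manifolds. They treated spheres and balls in dimensions starting from seven and eight, respectively, the groups $\mathrm{SO}(2m+4)$ and $\mathrm{Spin}(2m+4)$ for $m\ge5$, and $\mathrm{SU}(2m+3)$ for $m\ge3$. E. Proctor [Pr] extended their construction to $\mathrm{Sp}(m)$, $m\ge6$. The following statement contains these results.

**Main Theorem.** *Let $(M,g_0)$ be the round sphere $S^n$ or the flat ball $B^{n+1}$ with $n\ge5$, or a compact connected simple Lie group of rank at least three with a bi-invariant metric. There are a metric $g$ and positive smooth functions $\varphi_1,\varphi_2$ on $M$ such that:*

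**(A)** *the metrics $\varphi_1g$ and $\varphi_2g$ are isospectral and not isometric;*

**(B)** *the operators $\hbar^2\Delta_g+\varphi_1$ and $\hbar^2\Delta_g+\varphi_2$ are isospectral for every $\hbar\ne0$, and no isometry of $g$ carries $\varphi_1$ to $\varphi_2$.*

*On the ball, this holds for both Dirichlet and Neumann conditions. On a Lie group, $g$ is left invariant. The triple $(g,\varphi_1,\varphi_2)$ can be taken arbitrarily $C^\infty$-close to $(g_0,1,1)$. On spheres and balls it can moreover be taken equal to $(g_0,1,1)$ outside a set of arbitrarily small volume.*

Let us place the proof in the literature. Variants of T. Sunada's covering method [Su] gave isospectral potentials [Br] and conformally equivalent isospectral metrics [BPY] on manifolds with nontrivial fundamental group. Like [GS], we use instead the method of torus actions, which is due to Gordon [Go1,2]. The metrics $g_\lambda$, their treatment by Rayleigh quotients, and the use of cutoff functions are taken from Schueth [Sch1,2]. The idea of obtaining two conformal factors for one metric from an exchange symmetry comes from [Sch1] and [GS]. The maximum of the scalar curvature was used to distinguish isospectral metrics in [GGSWW]. Excluding isometries by means of bumps, as in Proposition 2.1, is in the spirit of [Su].

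Most of the work in [GS] goes into proving nonisometry. The examples there are built from isospectral but inequivalent linear families of matrices, subject to genericity conditions. Their possible isometries are then analyzed in three separate arguments, using the theorem of Ochiai and Takahashi [OT], a maximal torus criterion from [Sch2], and Liouville's theorem. Our choice of examples makes all of this unnecessary. On spheres and balls, the curvature of the connection defining $g$ has a zero on each orbit of a $3$-torus in one region and no zero in the mirror region, and the scalar curvature detects the difference. On Lie groups, the only isometries to be excluded are those inducing one prescribed map of the flag manifold, and differentiating once excludes them.

Section 1 contains the isospectrality principle and Section 2 the tools for nonisometry. The examples are defined in Sections 3 and 4, and Section 5 shows that they are nontrivial. Only textbook facts are used without proof.

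## §1 A principle for isospectral potentials and conformal factors

**1.1 Definition.** Laplacians act on functions and are nonnegative. Two metrics, or two Schrödinger operators, are *isospectral* if their eigenvalues agree with multiplicities. When $\partial M\ne\emptyset$, we require this both for Dirichlet and for Neumann conditions. Functions $\varphi_1,\varphi_2$ are *isospectral potentials* for $g$ if $\hbar^2\Delta_g+\varphi_1$ and $\hbar^2\Delta_g+\varphi_2$ are isospectral for all $\hbar\ne0$.

**1.2 Notation and Remarks.** Let a torus $T$ with Lie algebra $\mathfrak z$ act isometrically on a compact Riemannian manifold $(M,g_0)$ of dimension $m$. Write $Z^*$ for the vector field generated by $Z\in\mathfrak z$.

(i) Let $\mathcal L^*\subset\mathfrak z^*$ be the weight lattice. For $\mu\in\mathcal L^*$, let $\mathcal H_\mu$ consist of those $f$ in the Sobolev space $H^1(M,\mathbb C)$ which satisfy $f(\exp(Z)x)=e^{i\mu(Z)}f(x)$ for all $Z\in\mathfrak z$.

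(ii) A smooth $\mathfrak z$-valued $1$-form $\lambda$ is *admissible* if it is $T$-invariant and vanishes on every $Z^*$. It then defines a $T$-invariant metric
$$g_\lambda(X,Y)=g_0\bigl(X+\lambda(X)^*,\,Y+\lambda(Y)^*\bigr).$$

(iii) The endomorphism $X\mapsto\lambda(X)^*$ has square zero. Hence $X\mapsto X+\lambda(X)^*$ has determinant one and inverse $X\mapsto X-\lambda(X)^*$. It follows that $g_\lambda$ and $g_0$ have the same volume element, and that
$$|df|_{g_\lambda}=|df-if\,\mu\circ\lambda|_{g_0}\qquad\text{for }f\in\mathcal H_\mu. \tag{1}$$

The next theorem is a variant of [GS, 1.5 and 1.6] in which the weights may be permuted.

**1.3 Theorem.** *Let $\lambda$ be admissible, and let $\varphi_1,\varphi_2$ be positive, smooth and $T$-invariant. Suppose there are a bijection $\mu\mapsto\mu'$ of $\mathcal L^*$ and isometries $F_\mu$ of $g_0$ such that*
$$F_\mu^*\mathcal H_{\mu'}=\mathcal H_\mu,\qquad F_\mu^*(\mu'\circ\lambda)=\mu\circ\lambda,\qquad F_\mu^*\varphi_1=\varphi_2 \tag{$*$}$$
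*for all $\mu\in\mathcal L^*$. Then $\varphi_1,\varphi_2$ are isospectral potentials for $g_\lambda$, and the metrics $\varphi_1g_\lambda$, $\varphi_2g_\lambda$ are isospectral.*

*Proof.* For $s\in\mathbb R$ and $k=1,2$, consider the quadratic forms
$$D_k^s(f)=\int_M\varphi_k^s\,|df|^2_{g_\lambda}\,dvol_{g_0},\qquad N_k^s(f)=\int_M\varphi_k^s\,|f|^2\,dvol_{g_0}.$$
They are $T$-invariant, so the Fourier decomposition $H^1=\bigoplus_\mu\mathcal H_\mu$ is orthogonal for each of them. By (1) and $(*)$,
$$|d(F_\mu^*f)|_{g_\lambda}=|df|_{g_\lambda}\circ F_\mu\qquad\text{for }f\in\mathcal H_{\mu'}.$$
The maps $F_\mu^*:\mathcal H_{\mu'}\to\mathcal H_\mu$ therefore combine to a unitary operator $I$ on $H^1(M,g_\lambda)$. It maps $H^1_0$ onto itself and satisfies $D_2^s\circ I=D_1^s$ and $N_2^s\circ I=N_1^s$.

The Rayleigh quotients of $\hbar^2\Delta_{g_\lambda}+\varphi_k$ and of $\Delta_{\varphi_kg_\lambda}$ are
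$$\frac{\hbar^2D_k^0+N_k^1}{N_k^0}\qquad\text{and}\qquad\frac{D_k^{m/2-1}}{N_k^{m/2}}.$$
Both assertions now follow from the min-max principle, applied on $H^1_0$ for Dirichlet conditions and on $H^1$ otherwise. ∎

## §2 Two tools for nonisometry

The first tool will be used for Lie groups, the second for spheres and balls. We write $R_a$ for right translation by $a$.

**2.1 Proposition.** *Let $G$ be a compact connected Lie group, $K\subsetneq G$ a torus, and $w$ an element of the normalizer of $K$. Let $g$ be a left invariant metric with nonzero Weyl tensor. Assume:*

(N) *No isometry $F$ of $g$ satisfies $F(xK)\subset xwK$ for all $x\in G$.*

*Then there is a smooth right $K$-invariant function $f\ge0$ such that, for every $\varepsilon>0$ and $\varphi=1+\varepsilon f$, the metrics $\varphi g$ and $(\varphi\circ R_w)g$ are not isometric.*

*Proof.* For each coset $xK$, the condition $F(xK)\subset xwK$ defines a closed subset of the compact group $\mathrm{Isom}(G,g)$. By (N), these subsets have empty intersection. So there are finitely many distinct cosets $x_1K,\dots,x_\ell K$ such that no isometry maps $x_jK$ into $x_jwK$ for all $j$.

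On $G/K$, take a sum of $\ell$ nonnegative bump functions with disjoint supports, where the $j$-th has maximum $j$ at the point $x_jwK$ and no other critical point at which it is positive. Let $f$ be the pullback of this sum to $G$. Then $x_jwK$ is exactly the set of critical points of $f$ with value $j$. For $f\circ R_w$, the corresponding set is $x_jK$.

Suppose that a diffeomorphism $F$ satisfies $F^*(\varphi g)=(\varphi\circ R_w)g$. Then $F^*g=\rho g$ for some positive function $\rho$. By left invariance, the norm of the Weyl tensor of $g$ is a constant $c>0$. The corresponding norm is $c$ for $F^*g$ and $c/\rho$ for $\rho g$, so $\rho=1$. Thus $F$ is an isometry of $g$, and $f\circ F=f\circ R_w$. Comparing critical sets gives $F(x_jK)=x_jwK$ for all $j$, a contradiction. ∎

**2.2 Lemma.** *Let $(N,h)$ be a Riemannian manifold with positive functions $b_1,b_2$ and $1$-forms $\lambda_1,\lambda_2$. On $N\times(\mathbb R/2\pi\mathbb Z)^2$, put $\gamma_\lambda=h+\sum_kb_k^2(d\theta_k+\lambda_k)^2$. Then*
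$$\operatorname{scal}(\gamma_\lambda)=\operatorname{scal}(\gamma_0)-\tfrac12\sum_kb_k^2\,|d\lambda_k|_h^2 .$$

*Proof.* The projection to $(N,h)$ is a Riemannian submersion with flat fibers. For such a submersion, O'Neill's formula [Be, 9.37] reads
$$\operatorname{scal}(\gamma_\lambda)=\operatorname{scal}(h)-|\mathrm{II}|^2-|H|^2+2\sum_i\langle\nabla_{X_i}H,X_i\rangle-\tfrac14\sum_{i,j}\bigl|[X_i,X_j]^{\rm vert}\bigr|^2.$$
Here the $X_i$ are the horizontal lifts of an orthonormal frame of $N$, $\mathrm{II}$ is the second fundamental form of the fibers, and $H$ is its trace.

For the orthonormal vertical fields $V_k=b_k^{-1}\partial_{\theta_k}$, the vector $\mathrm{II}(V_k,V_l)$ is the horizontal lift of $-\delta_{kl}\operatorname{grad}_h\log b_k$. Hence all terms but the last depend only on $h,b_1,b_2$. The last term is computed from
$$[X_i,X_j]^{\rm vert}=-\sum_kb_k\,d\lambda_k(X_i,X_j)V_k$$
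and $|d\lambda_k|_h^2=\sum_{i<j}d\lambda_k(X_i,X_j)^2$. ∎

**2.3 Remark.** An isometry of $g$ which carries $\varphi_1$ to $\varphi_2$ also carries $\varphi_1g$ to $\varphi_2g$. So the nonisometry in (A) implies the noncongruence in (B).

## §3 Examples I: Simple Lie groups

**3.1 Notation and Remarks.** Let $G$ be a compact connected Lie group whose Lie algebra $\mathfrak g$ is simple of rank at least three. Let $g_0$ be a bi-invariant metric; the symbol $\perp$ refers to $g_0$.

(i) Fix a maximal torus $K$ with Lie algebra $\mathfrak k$, and a root $\alpha\in\mathfrak k^*$. Let $\mathfrak v\subset\mathfrak g$ be its real root plane. Thus $\mathrm{Ad}(\exp Y)$ rotates $\mathfrak v$ through the angle $\alpha(Y)$ for $Y\in\mathfrak k$. Let $T\subset K$ be the subtorus with Lie algebra $\mathfrak z=\ker\alpha$, acting on $G$ by right translations.

(ii) Let $w$ be an element of the normalizer of $K$ representing the Weyl reflection in $\ker\alpha$. Every element of $wK$ commutes with $T$. The map $\mathrm{Ad}(w)$ preserves $\mathfrak v$ and conjugates each rotation of $\mathfrak v$ to its inverse, so it acts on $\mathfrak v$ as a reflection. Consequently, *the maps $\mathrm{Ad}(a)|_{\mathfrak v}$ with $a\in wK$ are precisely the reflections of the plane $\mathfrak v$.*

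(iii) Since $\dim\mathfrak z\ge2$, there is a linear map $\lambda:\mathfrak g\to\mathfrak z$ with kernel $\mathfrak v^\perp$. Regard it as a left invariant $1$-form, so that $R_a^*\lambda=\lambda\circ\mathrm{Ad}(a^{-1})$. It is admissible, because $\mathfrak z\subset\mathfrak v^\perp$ and $\mathrm{Ad}(T)$ fixes $\mathfrak v$ pointwise. The metric $g_\lambda$ is left invariant.

**3.2 Theorem.** *Let $\varphi_1$ be any positive smooth right $K$-invariant function on $G$, and let $\varphi_2=\varphi_1\circ R_w$. Then $\varphi_1,\varphi_2$ are isospectral potentials for $g_\lambda$, and $\varphi_1g_\lambda$, $\varphi_2g_\lambda$ are isospectral.*

*Proof.* Given $\mu\in\mathcal L^*$, we have $\mu\circ\lambda=g_0(X_\mu,\cdot\,)$ for some $X_\mu\in\mathfrak v$. By 3.1(ii), there is $a\in wK$ with $\mathrm{Ad}(a)X_\mu=X_\mu$. Then $(*)$ holds with $\mu'=\mu$ and $F_\mu=R_a$. ∎

## §4 Examples II: Spheres and balls

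**4.1 Notation.** Let $n\ge5$, and let $(M,g_0)$ be the unit sphere or the closed unit ball in $\mathbb R^{n+1}=\mathbb C^3\times\mathbb R^{n-5}$. Write points as $(z_0,z_1,z_2,y)$ with $z_k=r_ke^{i\theta_k}$, and abbreviate $\theta=\theta_0$.

(i) Let $K$ be the $3$-torus rotating $z_0,z_1,z_2$, and let $T\subset K$ be the $2$-torus rotating $z_1,z_2$. Thus $\mathfrak z=\mathbb R^2$ and $\mathcal L^*=\mathbb Z^2$. Let $\tau$ be the isometry of $g_0$ which exchanges $z_1$ and $z_2$.

(ii) Let $V$ be the set of points of $M\setminus\partial M$ with $r_0>0$ and $r_1>r_2>0$. Choose a nonempty $K$-invariant open set $U$ with compact closure in $V$. Choose a smooth real function $\beta$ on $M$ which is invariant under $K$ and $\tau$, has compact support in $V\cup\tau V$, and equals a constant $\varepsilon\ne0$ on $U$.

(iii) Put $\zeta=\max(r_1,r_2)+i\min(r_1,r_2)$. Define a pair $\lambda=(\lambda_1,\lambda_2)$ of real $1$-forms by
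$$\lambda_1+i\lambda_2=\beta\,\bigl(r_1+ir_2+e^{i\theta}\zeta\bigr)\,d\theta. \tag{2}$$
The form $\lambda$ is smooth by the choice of $\beta$. It is admissible because it involves neither $\theta_1,\theta_2$ nor their differentials.

**4.2 Theorem.** *Let $\varphi_1$ be any positive smooth $K$-invariant function on $M$, and let $\varphi_2=\varphi_1\circ\tau$. Then $\varphi_1,\varphi_2$ are isospectral potentials for $g_\lambda$, and $\varphi_1g_\lambda$, $\varphi_2g_\lambda$ are isospectral.*

*Proof.* For $\mu=(\mu_1,\mu_2)\in\mathbb Z^2$ we have
$$\mu\circ\lambda=\beta\,\Bigl(\mu_1r_1+\mu_2r_2+\operatorname{Re}\bigl((\mu_1-i\mu_2)e^{i\theta}\zeta\bigr)\Bigr)\,d\theta .$$
Put $\mu'=(\mu_2,\mu_1)$, and choose $c\in\mathbb C$ with $|c|=1$ and $c(\mu_2-i\mu_1)=\mu_1-i\mu_2$. Let
$$F_\mu(z_0,z_1,z_2,y)=(cz_0,z_2,z_1,y).$$
Pullback by $F_\mu$ exchanges $r_1$ and $r_2$, multiplies $e^{i\theta}$ by $c$, and fixes $\beta$, $\zeta$ and $d\theta$. Hence $F_\mu^*(\mu'\circ\lambda)=\mu\circ\lambda$. The other two conditions in $(*)$ hold because $F_\mu$ is $\tau$ followed by a rotation of $z_0$. ∎

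## §5 Nontriviality of the examples

**5.1 Theorem.** *The metric $g_\lambda$ of 3.1 satisfies condition* (N).

*Proof.* Identify all tangent spaces of $G$ with $\mathfrak g$ by left translation. The $g_\lambda$-orthogonal complement of $\mathfrak k$ is
$$\mathfrak h=\{X-\lambda(X)\mid X\in\mathfrak k^\perp\}.$$
It contains the nonzero subspace $\mathfrak p=(\mathfrak k\oplus\mathfrak v)^\perp$, which is invariant under $\mathrm{Ad}(wK)$. The subalgebra generated by $\mathfrak p$ is normalized by $\mathfrak p$ and by the subalgebra $\mathfrak k\oplus\mathfrak v$. It is therefore an ideal, and so equals $\mathfrak g$.

Suppose that $F(x)=x\,a(x)$ is an isometry of $g_\lambda$, where $a$ takes values in $wK$. The map $a$ is smooth, and
$$dF_x(X)=\mathrm{Ad}\bigl(a(x)^{-1}\bigr)X+da_x(X),\qquad da_x(X)\in\mathfrak k .$$
Thus $dF_x$ preserves $\mathfrak k$. Being isometric, it also preserves $\mathfrak h$. For $X\in\mathfrak p$ we obtain $da_x(X)\in\mathfrak h\cap\mathfrak k=0$. So the left invariant fields in $\mathfrak p$ annihilate $a$, as do their iterated brackets. Since $\mathfrak p$ generates $\mathfrak g$, the map $a$ is constant.

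Now let $X\in\mathfrak v$ and $Y=\mathrm{Ad}(a^{-1})X\in\mathfrak v$. Since $\mathrm{Ad}(a)$ fixes $\mathfrak z$ pointwise,
$$Y-\lambda(X)=dF\bigl(X-\lambda(X)\bigr)\in\mathfrak h.$$
Hence $\lambda(Y)=\lambda(X)$, and $Y=X$ because $\lambda$ is injective on $\mathfrak v$. So $\mathrm{Ad}(a)$ is the identity on $\mathfrak v$, whereas by 3.1(ii) it is a reflection. ∎

**5.2 Theorem.** *In the setting of 4.2, assume that $0<\varphi_1\le1$ and that the support of $1-\varphi_1$ is nonempty and contained in $U$. Then*
$$\max_M\operatorname{scal}(\varphi_2g_\lambda)<\max_M\operatorname{scal}(\varphi_1g_\lambda).$$

*Proof.* Where $r_1r_2\ne0$, we have $g_\lambda=h+\sum_{k=1}^2r_k^2(d\theta_k+\lambda_k)^2$, with $h$ the metric induced by $g_0$ on the slice $\theta_1=\theta_2=0$. Lemma 2.2, applied with base metric $\varphi_jh$ and $b_k^2=\varphi_jr_k^2$, gives
$$\operatorname{scal}(\varphi_jg_\lambda)=\operatorname{scal}(\varphi_jg_0)-\frac{E}{2\varphi_j},\qquad E:=r_1^2|d\lambda_1|^2_{g_0}+r_2^2|d\lambda_2|^2_{g_0}\ge0. \tag{3}$$
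This holds on all of $M$, since $\lambda$ vanishes near $\{r_1r_2=0\}$.

From (2) we compute
$$d\lambda_1+i\,d\lambda_2=\begin{cases}\varepsilon\,(1+e^{i\theta})(dr_1+i\,dr_2)\wedge d\theta&\text{on }U,\\[3pt] \varepsilon\,\bigl((1+ie^{i\theta})\,dr_1+(i+e^{i\theta})\,dr_2\bigr)\wedge d\theta&\text{on }\tau U.\end{cases}$$
The forms $dr_1,dr_2,d\theta$ are linearly independent wherever $r_0r_1r_2\neq0$, on the sphere as well as on the ball. The numbers $1+ie^{i\theta}$ and $i+e^{i\theta}$ never vanish together. Therefore
$$E=0\ \text{ on }U\cap\{\theta=\pi\},\qquad E>0\ \text{ on }\tau U. \tag{4}$$

Next we locate the maximum $\sigma$ of $\operatorname{scal}(\varphi_1g_0)$. Let $m=\dim M$, and let $\kappa\ge0$ be the constant scalar curvature of $g_0$. Writing $\varphi_1=u^{4/(m-2)}$, we have the conformal change formula
$$\operatorname{scal}(\varphi_1g_0)=\frac{4(m-1)}{m-2}\,u^{-\frac{m+2}{m-2}}\,\Delta_{g_0}u+\frac{\kappa}{\varphi_1}.$$
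The function $u$ is nonconstant and equals $1$ near $\partial M$, so $\int u\,\Delta_{g_0}u=\int|du|^2>0$. Hence $\Delta_{g_0}u>0$ somewhere. As $\varphi_1\le1$, it follows that $\sigma>\kappa$. Outside $U$ we have $\operatorname{scal}(\varphi_1g_0)=\kappa$. Thus the set $\Sigma$ on which $\sigma$ is attained lies in $U$.

Being $K$-invariant, $\Sigma$ contains a point with $\theta=\pi$. By (3) and (4), $\max\operatorname{scal}(\varphi_1g_\lambda)=\sigma$. On the other hand, $\operatorname{scal}(\varphi_2g_0)=\operatorname{scal}(\varphi_1g_0)\circ\tau$ attains its maximum $\sigma$ only on $\tau\Sigma\subset\tau U$, where $E>0$. By (3), $\operatorname{scal}(\varphi_2g_\lambda)<\sigma$ everywhere. ∎

**5.3 Proof of the Main Theorem.** For a sphere or a ball, take $g=g_\lambda$ from 4.1 and $\varphi_1,\varphi_2$ as in 5.2. Then (A) and (B) follow from Theorems 4.2 and 5.2 and Remark 2.3. Multiplying $\beta$ and $1-\varphi_1$ by small positive constants brings $(g,\varphi_1,\varphi_2)$ arbitrarily close to $(g_0,1,1)$. All supports can be placed in an arbitrarily small neighborhood of one $K$-orbit in $V$ and its image under $\tau$. These orbits have dimension three, which gives the statement about volume.

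For a group $G$, the metric $g_0$ is Einstein with positive Ricci curvature and contains the flat totally geodesic torus $K$. It therefore does not have constant curvature, so its Weyl tensor is nonzero. By continuity, the same holds for $g=g_\lambda$ once the map $\lambda$ of 3.1(iii) is small enough. By Theorem 5.1, Proposition 2.1 applies and provides a function $f$. Put $\varphi_1=1+\varepsilon f$ and $\varphi_2=\varphi_1\circ R_w$. Then (A) and (B) follow from Theorem 3.2, Proposition 2.1 and Remark 2.3. Both $\lambda$ and $\varepsilon>0$ may be taken arbitrarily small. ∎
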